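\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\zz}{\mathfrak z}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

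\title{The finite-length modules of every reductive orbifold\\ of symplectic fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be the vertex operator superalgebra of $d$ pairs of symplectic fermions. Abe proved that $V^{\{\pm1\}}$ has exactly four irreducible modules. We replace $\{\pm1\}$ by an arbitrary reductive subgroup $G\subset Sp(2d,\C)$, of any dimension and not necessarily connected, and determine the whole abelian category of finite-length $V^G$-modules, including the logarithmic ones. It is a direct sum, over the semisimple conjugacy classes of $G$, of representation categories of explicit supergroups. In particular every irreducible $V^G$-module occurs in a twisted $V$-module. The irreducible modules are parametrized by a semisimple class together with an irreducible representation of its centralizer.
\end{abstract}

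\section{Introduction}

\subsection{The result}

Let $\h$ be a complex symplectic space of dimension $2d$. The symplectic fermion algebra $V$ is generated by odd fields $h(y)=\sum_n h_{(n)}y^{-n-1}$, $h\in\h$, with
\[
\{h_{(m)},k_{(n)}\}=m\,\delta_{m+n,0}\la h,k\ra .
\]
Fix bases $u_a,u^a$ of $\h$ with $\la u^a,u_b\ra=\delta_{ab}$. The conformal vector is $\omega=\frac12\sum_a(u_a)_{(-1)}u^a$. Let $G\subset Sp(\h)$ be a Zariski closed reductive subgroup with Lie algebra $\g$, and put $U=V^G$.

A \emph{module} is a $\Z_2$-graded weak $U$-module $M$ that is a direct sum of finite-dimensional generalized $L_0$-eigenspaces $M_\kappa$, with $M_{\kappa-n}=0$ for each $\kappa$ and all large integers $n$. Submodules are $\Z_2$-graded and morphisms are even. Let $\Mod(U)$ be the category of modules of finite length. If $-1\in G$, then $U$ is a vertex operator algebra, and its purely even modules are the usual grading-restricted generalized modules.

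Let $g\in G$ be semisimple. Its centralizer $Z_g$ in $G$ is reductive, with Lie algebra $\zz_g$. Define a nilpotent Lie superalgebra
\[
\uu_g=\zz_g^*\oplus\h^g,\qquad [h,k](\xi)=\la\xi h,k\ra\quad(h,k\in\h^g,\ \xi\in\zz_g),
\]
where $\zz_g^*$ is even and central and the fixed space $\h^g$ is odd. Let $\cR_g$ be the category of finite-dimensional $\Z_2$-graded algebraic $Z_g$-modules with a compatible nilpotent action of $\uu_g$. These are the representations of the supergroup $Z_g\ltimes\exp\uu_g$.

Order $\C$ lexicographically by real and then imaginary part, and write $\prec$ for this order. For $\lambda\in\C$ put $\h_\lambda=\ker(g-e^{-2\pi\ii\lambda})$. The $g$-twisted Fock space is
\[
\cF_g=\Lambda\Big(\bigoplus_{\lambda\prec0}\h_\lambda\Big),
\]
graded by giving the summand $\h_\lambda$ degree $-\lambda$.

\begin{theorem}\label{main}
For $E\in\cR_g$, the space $M(g,E)=(\cF_g\otimes E)^{Z_g}$ is naturally a $V^G$-module. These functors give an equivalence of abelian categories
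\[
\bigoplus_{g}\cR_g\ \xrightarrow{\ \sim\ }\ \Mod(V^G),
\]
where $g$ runs over representatives of the semisimple conjugacy classes of $G$. The generalized $L_0$-eigenvalue on $M(g,E)$ is the degree in $\cF_g$ plus
\[
\kappa_g=\tfrac14\sum_{0\preceq\alpha\prec1}\alpha(\alpha-1)\dim\h_\alpha .
\]
\end{theorem}

\begin{corollary}\label{cor}
Suppose $-1\in G$, and consider modules for the vertex operator algebra $V^G$ in the usual, purely even, sense.
\begin{enumerate}
\item The modules $M(g,\rho)=(\cF_g\otimes\rho)^{Z_g}$, with $g$ as above and $\rho$ an irreducible algebraic representation of $Z_g$, form a complete list of pairwise non-isomorphic irreducible modules.
\item There are no nonsplit extensions between modules belonging to different classes. With $\mathfrak k_g=\{\xi\in\zz_g:\xi\h^g=0\}$,
\[
\Ext^1\big(M(g,\rho),M(g,\rho')\big)\cong\Hom_{Z_g}\big((\h^g\oplus\mathfrak k_g^*)\otimes\rho,\ \rho'\big).
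\]
\item $V^G$ has finitely many irreducible modules if and only if $G$ is finite.
\end{enumerate}
\end{corollary}

For $G=\{\pm1\}$, part 1 is the main theorem of Abe's paper \cite{Ab}.

\subsection{Earlier results, and what is new}

\emph{Finite groups.} For $G=\{\pm1\}$, Abe proved $C_2$-cofiniteness and classified the irreducible modules. Adamovi\'c and \v Ceperi\'c \cite{AC} determined Zhu's algebra. McRae \cite{Mc2} found the projective modules and proved that the module category is modular. Miyamoto \cite{Mi} showed that $C_2$-cofiniteness passes to orbifolds by finite solvable groups, and Riesen \cite{Rie} recently proved this for all finite groups. Together with McRae's theorem \cite{Mc1}, this identifies the module category of a finite orbifold of a simple $C_2$-cofinite vertex operator algebra of CFT type with the equivariantization of its category of twisted modules. For finite $G$ containing $-1$, Theorem~\ref{main} should therefore be regarded as an explicit form of a known description.

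\emph{Infinite groups.} Those results do not apply when $\dim G>0$. Creutzig and Linshaw \cite{CL} proved that $V^G$ is strongly finitely generated for every reductive $G$, and classified the irreducible modules for $G=Sp(2d,\C)$. The multiplicity spaces in $V$ itself are irreducible by \cite{KR2,DLM}. Quasifinite highest weight modules for the relevant Lie algebras of differential operators were classified in \cite{KR1,KWY}. For $d=1$ the infinite groups give the Virasoro algebra at $c=-2$, the singlet algebra, and the $\Z_2$-orbifold of the singlet algebra. See \cite{W,Ad} for the irreducible singlet modules, \cite{CMY} for the full singlet category, and \cite{ALM} for the $\Z_2$-orbifold. Modules of $V$ twisted by arbitrary automorphisms were constructed in \cite{B,BS}. The general picture of module categories varying over flat connections appears in \cite{CDGG,FL}.

\emph{What is new.} Theorem~\ref{main} holds for every $d$ and every reductive $G$, and it describes all finite-length modules and all their morphisms. To my knowledge, for general $G$ of positive dimension it was not known even that every irreducible module occurs in a twisted sector. The equivalence is one of abelian categories; I make no claim about tensor structures.

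\subsection{Method}

The proof uses neither Zhu's algebra, nor cofiniteness, nor tensor categories. A $U$-module determines correlation functions of the fermions, but only as formal series near the diagonal. In Sections~\ref{s:corr} and~\ref{s:exp} we prove that these series are exponential polynomials divided by a discriminant. Their Fourier modes then generate a $G$-equivariant Clifford module whose invariants are the given module (Sections~\ref{s:modes} and~\ref{s:adm}). The monodromy of the fermion field on this Clifford module is a point of $G$ over a commutative ring, and its Jordan decomposition yields $g$ and the action of $\zz_g^*$ (Section~\ref{s:class}). Section~\ref{s:end} constructs $M(g,E)$ and finishes the proof.

We write $a\mapsto a^\natural$ for the projection of a rational $G$-module onto its invariants. An \emph{invariant tensor} is an element of $(\h^{\otimes n})^G$ for some $n\ge0$. We use three standard facts.
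\begin{itemize}
\item[(G1)] Every irreducible representation of $G$ is a quotient of some $\h^{\otimes n}$, since $\h$ is faithful and self-dual.
\item[(G2)] $G$ is the subgroup of $GL(\h)$ fixing all invariant tensors \cite[Proposition 3.1]{De}. This holds scheme-theoretically, since group schemes over $\C$ are reduced.
\item[(G3)] Let $G/Z$ be affine. Taking the fibre at the base point is an equivalence from $\C[G/Z]$-modules with a compatible rational $G$-action to rational $Z$-modules. Its inverse is $L\mapsto\Ind_Z^GL=(\C[G]\otimes L)^Z$. If $N$ has fibre $L$, the isomorphism $N\to\Ind_Z^GL$ sends $v$ to the function $\gamma\mapsto\overline{\gamma^{-1}v}$.
\end{itemize}

\section{Correlation functions}\label{s:corr}

Put $\Delta(y)=\prod_{i<j}(y_i-y_j)^2$ and $\Xi(y,y')=\prod_{i,j}(y_i-y'_j)^2$. For $t=h^1\otimes\cdots\otimes h^n$ let
\[
v_t(y)=\Delta(y)\,h^1(y_1)\cdots h^n(y_n)\one\in V[[y_1,\dots,y_n]],
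\]
and extend linearly in $t$. The following are standard consequences of locality, associativity and the defining relations of $V$.
\begin{itemize}
\item[(V1)] $v_t(y)$ changes sign when $(h^i,y_i)$ and $(h^{i+1},y_{i+1})$ are exchanged.
\item[(V2)] $v_t^\natural=v_{t^\natural}$, and the coefficients of the $v_t$ with $t$ invariant span $U$.
\item[(V3)] $\Xi(u+y,y')\,Y(v_t(y),u)v_{t'}(y')=v_{t\otimes t'}(u+y,y')$.
\item[(V4)] $(y-y')^2h(y)k(y')$ restricts to $\la h,k\ra$ at $y=y'$.
\end{itemize}

Let $z_i=e^{x_i}$ and $s_i=\partial/\partial x_i=z_i\,\partial/\partial z_i$. Let $R=\C[s_1,\dots,s_n]$, and let $\cD$ be the algebra of differential operators generated by $R$ and the $z_i^{\pm1}$. Write $\Delta=\Delta(z)$.

Let $M$ be a module. For $m\in M$ and $m'$ in the graded dual of $M$, define
\[
H_t^{m',m}=\la m',Y_M\big(v_t(z_1-1,\dots,z_n-1)^\natural,1\big)m\ra\in\C[[x]],\qquad
F_t^{m',m}=\frac{z_1\cdots z_n}{\Delta}\,H_t^{m',m}.
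\]
The function $F_t^{m',m}$ lies in the $\cD$-module $\C[[x]][\Delta^{-1}]$. For $\ell\in\Z$ and $p\in\C[\tau]$ put
\[
X_{\ell,p}=\sum_{i=1}^n s_i\,p\big(s_i(s_i-\ell)\big)\,z_i^\ell\in\cD .
\]

\begin{lemma}\label{ward}
There are operators $J_{\ell,p}$ on $M$, linear in $p$ and lowering weights by $\ell$, with $J_{0,1}=L_0$, such that for all $n,t,m',m$,
\[
X_{\ell,p}F_t^{m',m}=F_t^{m'J_{\ell,p},\,m}-F_t^{m',\,J_{\ell,p}m}.
\]
\end{lemma}

\begin{proof}
Let $W^r\in U$ be the state with field $\sum_a{:}\partial^ru_a(w)\,u^a(w){:}$. Wick's theorem gives, on $V$,
\[
[W^r(w),h(y)]=\partial^rh(w)\,\partial_y\delta(w-y)+h(w)\,\partial_w^r\partial_y\delta(w-y).
\]
Let $Q=\sum_rf_r(z)\partial_z^r$ have Laurent polynomial coefficients, and let $Q^*=\sum_r(-\partial_z)^rf_r(z)$ be its adjoint. Put
\[
J=\sum_r\operatorname{Res}_wf_r(w)Y_M(W^r,w),\qquad
\hat J=\sum_r\operatorname{Res}_uf_r(1+u)Y(W^r,u),
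\]
where $f_r(1+u)$ is expanded as a power series in $u$. The commutator formula says that $[J,Y_M(a,1)]=Y_M(\hat Ja,1)$ for $a\in U$. The operator $\hat J$ commutes with $G$ and kills $\one$, and
\[
[\hat J,h(y)]=\partial_z(Q+Q^*)\,h(y),\qquad z=1+y .
\]
Thus $F_t^{m'J,m}-F_t^{m',Jm}$ is obtained from $F_t^{m',m}$ by applying $z\partial_z(Q+Q^*)z^{-1}$ in each variable and summing.

Take $Q=z^\ell q(s)z$, where $s=z\partial_z$ and $q(s)=\frac12p(s(s+\ell))$. Then $Q^*=q(-s)z^{\ell+1}$, so
\[
z\partial_z(Q+Q^*)z^{-1}=s\big(q(s-\ell)+q(-s)\big)z^\ell=s\,p(s(s-\ell))\,z^\ell .
\]
Each $f_r$ is a multiple of $z^{\ell+1+r}$, and $W^r$ has weight $r+2$. Hence $J$ lowers weights by $\ell$. For $\ell=0$ and $p=1$ we get $J=L_0$.
\end{proof}

The nilpotent part of $L_0$ commutes with all vertex operators. So for homogeneous $m,m'$,
\begin{equation}\label{homog}
(s_1+\dots+s_n)F_t^{m',m}=(\wt m'-\wt m)F_t^{m',m}.
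\end{equation}
Also $F_t^{m',m}=0$ unless $\wt m'-\wt m\in\Z$.

Call an element $F$ of a $\cD$-module \emph{quasi-invariant} if, for each $\ell\ne0$, we have $X_{\ell,p}F=0$ for all $p$ in some nonzero ideal of $\C[\tau]$. The next proof adapts an idea of Kac and Radul \cite{KR1}.

\begin{lemma}\label{quasi}
Every $F_t^{m',m}$ is quasi-invariant.
\end{lemma}

\begin{proof}
Fix $t$, weights $\kappa,\kappa'$, and $\ell\ne0$. Let $A$ be the finite-dimensional span of the $F_t^{m',m}$ with $m\in M_\kappa$ and $m'\in M_{\kappa'}^*$. By Lemma~\ref{ward}, $A$ is stable under $X_{0,\tau}=\sum s_i^3$, and the spaces $X_{\ell,p}A$ all lie in one finite-dimensional space. So $\{p:X_{\ell,p}A=0\}$ has finite codimension in $\C[\tau]$. It is an ideal, because
\[
[X_{0,\tau},X_{\ell,p}]=X_{\ell,(3\ell\tau+\ell^3)p}.\qedhere
\]
\end{proof}

\section{Exponential polynomials}\label{s:exp}

The following lemma turns quasi-invariance into exact invariance in a subset of the variables.

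\begin{lemma}\label{sep}
Let $F$ be a quasi-invariant element of a $\cD$-module $\mathcal M$, and let $\pi:\mathcal M\to Q$ be a map of $R$-modules. Let $S\subset\{1,\dots,n\}$. Suppose that $Q$ is torsion-free over $\C[s_i]$ for $i\in S$, and torsion over $\C[s_i]$ for $i\notin S$. Then
\[
\pi\Big(\cD\sum_{i\in S}s_iz_i^\ell F\Big)=0\qquad\text{for all }\ell\ne0 .
\]
\end{lemma}

\begin{proof}
Fix $\ell\ne0$ and $a\in\Z^n$. Put $v_i=\pi(z^as_iz_i^\ell F)$ and $\tau_i=(s_i-a_i)(s_i-a_i-\ell)$. Since $z^as_i=(s_i-a_i)z^a$, quasi-invariance gives $\sum_ip(\tau_i)v_i=0$ for all $p$ in a nonzero ideal.

For $i\notin S$, the vector $v_i$ is killed by a nonzero polynomial in $\tau_i$. So we can choose $b\ne0$ in the ideal with $b(\tau_i)v_i=0$ for all $i\notin S$. Put $\beta_i=b(\tau_i)$. Taking $p=b^j$ gives
\[
\sum_{i\in S}\beta_i^jv_i=0\qquad(j\ge1).
\]
Write $\prod_{i\in S}(\tau-\beta_i)=\sum_jc_j\tau^j$ with $c_j\in R$. This polynomial vanishes at each $\beta_i$, $i\in S$. Hence
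\[
0=\sum_{j\ge0}c_j\sum_{i\in S}\beta_i^jv_i=c_0\sum_{i\in S}v_i .
\]
Now $c_0=\pm\prod_{i\in S}\beta_i$ is injective on $Q$, so $\sum_{i\in S}v_i=0$. The lemma follows because $\cD=\sum_aRz^a$.
\end{proof}

Let $\cE\subset\C[[x]]$ be the ring of \emph{exponential polynomials}, that is, of finite sums $\sum_\lambda p_\lambda(x)z^{-\lambda}$ with $\lambda\in\C^n$ and $p_\lambda\in\C[x]$.

\begin{proposition}\label{exp}
Every $H_t^{m',m}$ is an exponential polynomial.
\end{proposition}

\begin{proof}
Put $F=F_t^{m',m}$. It suffices to show that $R\cdot\Delta F$ is finite-dimensional. The power series $\Delta F$ then satisfies an ordinary differential equation with constant coefficients in each variable, and so lies in $\cE$.

Suppose that $R\cdot\Delta F$ is infinite-dimensional. Then it maps onto $R/\mathfrak p$, with $\Delta F\mapsto1$, for some non-maximal prime $\mathfrak p$. Let $Q$ be the injective hull of $R/\mathfrak p$, and extend this map to an $R$-linear map $\pi:\cD F\to Q$. Each element of $Q$ is killed by a power of $\mathfrak p$, and the elements of $R\setminus\mathfrak p$ act bijectively on $Q$ \cite[Theorem 18.4]{Ma}. So Lemma~\ref{sep} applies with $S=\{i:\mathfrak p\cap\C[s_i]=0\}$. This set is nonempty because $\mathfrak p$ is not maximal.

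Choose $a\in S$ and write
\[
f(w)=w(w-z_a)\prod_{j\ne a}(w-z_j)^2=\sum_{\ell\ge1}f_\ell w^\ell .
\]
In $\cD$ we have
\[
\sum_{\ell\ge1}f_\ell\sum_{i\in S}s_iz_i^\ell=\sum_{i\in S}\big(f(z_i)s_i+z_if'(z_i)\big)=z_a^2\prod_{j\ne a}(z_a-z_j)^2 .
\]
The right side divides $\Delta$ in the Laurent polynomial ring. Hence $\pi(\Delta F)=0$, a contradiction.
\end{proof}

\section{The mode algebra}\label{s:modes}

Let $\widehat\cE$ be the $\cD$-module of arbitrary formal sums $\sum_\lambda p_\lambda(x)z^{-\lambda}$ in which the polynomials $p_\lambda$ have bounded degree. Expansion in the region $|z_1|>\dots>|z_n|$ is an injective $\cD$-linear map
\[
\iota:\cE[\Delta^{-1}]\to\widehat\cE .
\]
The shift $x_i\mapsto x_i+2\pi\ii$ acts on both sides, multiplying $z_i^{-\lambda}$ by $e^{-2\pi\ii\lambda}$, and it commutes with $\iota$.

\begin{lemma}\label{fact}
Let $t,t'$ be invariant tensors, with variables $x=(x_1,\dots,x_n)$ and $x'$ respectively.
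\begin{enumerate}
\item $H_{t\otimes t'}^{m',m}$ is unchanged when $2\pi\ii$ is added to all of $x_1,\dots,x_n$.
\item $\iota F_{t\otimes t'}^{m',m}=\sum_b\iota F_t^{m',b}\cdot\iota F_{t'}^{b^*,m}$, where $b$ runs over a homogeneous basis of $M$ with dual basis $b^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m,m'$ homogeneous, and regard the $H$'s as functions of $z,z'$ near $1$. Say that a function has $z$-degree $r$ if $s_1+\dots+s_n$ acts on it by $r$. By \eqref{homog}, a nonzero $H_t^{m',b}$ has $z$-degree $\delta=\wt m'-\wt b+n(n-2)\in\Z$. Comparing weights gives
\[
\la m',Y_M(v_t(wy),w)b\ra=w^\delta H_t^{m',b}(1+y).
\]
Collect terms by $z$-degree:
\[
\Xi(z,z')\sum_bH_t^{m',b}(z)H_{t'}^{b^*,m}(z')=\sum_{r\in\Z}K_r(z,z').
\]
Each $K_r$ is an exponential polynomial, and $K_r=0$ for large $r$. We have
\[
\sum_rw^rK_r(1+y,1+y')=\Xi(w+wy,1+y')\,\la m',Y_M(v_t(wy),w)Y_M(v_{t'}(y'),1)m\ra .
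\]

Fix a monomial in $y,y'$. By rationality of products \cite{FHL}, its coefficient here is the expansion at $w=\infty$ of a rational function with poles in $\{0,1,\infty\}$. By associativity and (V3), the expansion of that function at $w=1$ is the coefficient of the same monomial in
\[
H_{t\otimes t'}^{m',m}\big(w(1+y),1+y'\big).
\]
This has no pole at $w=1$, so the rational function is a Laurent polynomial.

By Proposition~\ref{exp}, $H_{t\otimes t'}^{m',m}(wz,z')$ is a finite sum of terms $w^r(\log w)^j$, $r\in\C$, times exponential polynomials. The functions $w^r(\log w)^j$ are linearly independent. Comparing their coefficients shows that $H_{t\otimes t'}^{m',m}=\sum_{r\in\Z}K_r$, a finite sum. This proves part 1. Part 2 follows on dividing by $\Xi\,\Delta(z)\Delta(z')$, since $\Xi$ is invertible among series whose $z$-degrees are bounded above.
\end{proof}

Let $T$ be the tensor algebra on odd symbols $h_{\lambda,j}$, linear in $h\in\h$, with $\lambda\in\C$ and $j\in\Z_{\ge0}$. The group $G$ acts on $T$ through $\h$. Put
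\[
h_\lambda(x)=\sum_jh_{\lambda,j}x^j,\qquad
\mathbf h(x)=\sum_\lambda h_\lambda(x)z^{-\lambda},\qquad
\mathbf t(x)=\mathbf h^1(x_1)\cdots\mathbf h^n(x_n)
\]
for $t=h^1\otimes\dots\otimes h^n$, and extend linearly in $t$. The algebra $T^G$ is a direct sum of copies of the spaces $(\h^{\otimes n})^G$, one for each monomial $x^jz^{-\lambda}$ in $n$ variables.

\begin{lemma}\label{modes}
The rule $\la m',\mathbf t(x)m\ra=\iota F_t^{m',m}$, for invariant $t$, makes every module $M$ a $T^G$-module. The $U$-submodules and $T^G$-submodules of $M$ coincide. So do the $U$-homomorphisms and $T^G$-homomorphisms between two modules.
\end{lemma}

\begin{proof}
By \eqref{homog}, the coefficient of $x^jz^{-\lambda}$ defines an operator that lowers weights by $\sum\lambda_i$. Lemma~\ref{fact}(2) says that these operators form an action.

Let $m=\sum m_i$, with $m_i$ of distinct weights $\kappa_i$, and let $e\in\Z$. Apply to $m$ either all modes of $U$, or all elements of $T^G$, that raise weights by $e$. The results span two subspaces of the finite-dimensional space $\bigoplus_iM_{\kappa_i+e}$. By (V2) and the injectivity of $\iota$, a functional $\sum m_i'$ kills either subspace exactly when $\sum_iF_t^{m_i',m_i}=0$ for all invariant $t$. So the subspaces are equal, and the submodules coincide. For homomorphisms, apply this to graphs.
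\end{proof}

\section{Reconstructing the fermions}\label{s:adm}

An \emph{equivariant module} is a $\Z_2$-graded $T$-module $N$ with a compatible, parity-preserving, rational $G$-action. Call it \emph{admissible} if the following conditions hold on $N$.
\begin{itemize}
\item[(A1)] We have $h_{\lambda,j}=0$ unless $\lambda$ lies in a fixed finite set of classes modulo $\Z$ and $j$ is less than a fixed bound. Each vector is killed by all $h_{\lambda,j}$ with $\re\lambda$ large enough.
\item[(A2)] There is a commutative algebra $B$ of even operators commuting with $T$, and there are $P_\alpha(x)\in\End(\h)\otimes B[x]$ for $\alpha\in\C/\Z$, almost all zero, such that $\sum_\alpha P_\alpha(0)=1$ and
\[
\{h_\lambda(x),k_\mu(x')\}=\delta_{\lambda+\mu,0}\,(\lambda-\partial_x)\la P_\lambda(x-x')h,k\ra .
\]
\item[(A3)] For every invariant tensor $t$, the series $\mathbf t(x)$ is unchanged when $2\pi\ii$ is added to all its variables.
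\end{itemize}
Condition (A2) implies
\begin{equation}\label{Pinternal}
\la P_\lambda(x)h,k\ra=\{h_{\lambda+1}(x),k_{-\lambda-1}(0)\}-\{h_\lambda(x),k_{-\lambda}(0)\}.
\end{equation}
So the coefficients of $P_\alpha$ come from $T$, and we take $B$ to be the algebra they generate. Admissible modules are closed under equivariant submodules, quotients and finite direct sums. For $\lambda\ne0$ put $k_\lambda^\dagger=\big[(\lambda+\partial_{x'})^{-1}k_{-\lambda}(x')\big]_{x'=0}$. Then
\begin{equation}\label{dagger}
\{k_\lambda^\dagger,h_\mu(x)\}=\delta_{\lambda,\mu}\la P_\lambda(x)h,k\ra .
\end{equation}

\begin{lemma}\label{gen}
An admissible module $N$ is generated by $N^G$. Taking invariants is a bijection from equivariant submodules of $N$ to $T^G$-submodules of $N^G$. It is also a fully faithful functor from admissible modules to $T^G$-modules.
\end{lemma}

\begin{proof}
Let $S\subset N$ be an irreducible $G$-submodule. By (G1) there is a $G$-surjection $\beta:\h^{\otimes n}\to S$. For each $1\le i\le n$ and each class $\alpha$ allowed by (A1), choose $\lambda_{i,\alpha}\in\alpha$. Make these numbers distinct, with real parts so negative that every $k^\dagger_{\lambda_{i,\alpha}}$ kills $S$. Put
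\[
c_i(h)=\sum_\alpha h_{\lambda_{i,\alpha}}(0),\qquad c_i^\dagger(k)=\sum_\alpha k^\dagger_{\lambda_{i,\alpha}} .
\]
By \eqref{dagger}, $\{c_i^\dagger(k),c_j(h)\}=\delta_{ij}\la h,k\ra$. The vector
\[
v=\sum_{a_1,\dots,a_n}c_1(u_{a_1})\cdots c_n(u_{a_n})\,\beta(u^{a_1}\otimes\dots\otimes u^{a_n})
\]
is invariant, and $c_n^\dagger(k^n)\cdots c_1^\dagger(k^1)v=(-1)^n\beta(k^1\otimes\dots\otimes k^n)$. Hence $N=TN^G$.

The same applies to every equivariant submodule of $N$. Conversely, for a $T^G$-submodule $M'\subset N^G$ we have $(TM')^G=T^GM'=M'$. This proves the bijection, and faithfulness is clear.

Given a $T^G$-map $N_1^G\to N_2^G$, let $N'\subset N_1\oplus N_2$ be generated by its graph. Then $(N')^G$ is that graph. So the kernel and cokernel of $N'\to N_1$ have no invariants, and both vanish. Thus $N'$ is the graph of an extension of the given map.
\end{proof}

\begin{proposition}\label{lift}
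Every $M\in\Mod(U)$ is isomorphic, as a $T^G$-module, to $N^G$ for some admissible $N$.
\end{proposition}

\begin{proof}
The equivariant module $T\otimes_{T^G}M$ has invariants $M$. Let $N$ be its quotient by the equivariant submodule $\{v:(Tv)^\natural=0\}$. Then $N^G=M$.

Choose a finite set of weights containing a weight of each composition factor of $M$. Let $M^0$ be the sum of the corresponding weight spaces. It generates $M$ and meets every nonzero submodule. Below, $m$ and $m'$ range over $M^0$ and $(M^0)^*$, and we omit them from $F_t$ and $H_t$.

By Lemma~\ref{modes} and the definition of $N$, we have $N=TM^0$, and the following test holds for $r\in T$ of pure parity.
\begin{quote}
$(*)$\quad The element $r$ kills $M^0\subset N$ if and only if $\la m',(ar)^\natural m\ra=0$ for all $a\in T$. It acts as zero on $N$ if and only if $\la m',(arb)^\natural m\ra=0$ for all $a,b\in T$.
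\end{quote}
These numbers can be read off from $\la m',\mathbf t(x)^\natural m\ra=\iota F_t$, which holds for all tensors $t$.

\smallskip\emph{Step 1: bounds on the modes.}
As $M^0$ is finite-dimensional, there is $p\ne0$ such that $J_{-1,p}m=0$ and $m'J_{-1,p}=0$ for all $m,m'$. By Lemma~\ref{ward}, there is then a polynomial $q\ne0$, independent of $n$ and $t$, such that $\sum_iz_i^{-1}q(s_i)F_t=0$.

Write $\iota F_t=\sum_\lambda f_\lambda z_n^{-\lambda}$, where $f_\lambda$ is a polynomial in $x_n$ whose coefficients are series in the other variables. Then $f_\lambda=0$ for $\re\lambda$ large, and
\[
q(\partial_{x_n}-\lambda)f_\lambda=-\sum_{i<n}z_i^{-1}q(s_i)f_{\lambda+1}.
\]
Put $d_\lambda=1+\deg_{x_n}f_\lambda$, with $d_\lambda=0$ if $f_\lambda=0$. We get $d_\lambda\le d_{\lambda+1}+\operatorname{ord}_{-\lambda}q$. Hence $d_\lambda\le\deg q$, and $f_\lambda=0$ unless $q(-\lambda-r)=0$ for some integer $r\ge0$.

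By $(*)$, it follows that $h_{\lambda,j}M^0=0$ for $\re\lambda$ large. It also follows that $H_t$ has degree less than $\deg q$ in $x_n$, and that its exponents of $z_n$ lie in a fixed finite set of classes modulo $\Z$. By (V1) the same holds in every variable. So $(*)$ gives the first sentence of (A1). The second sentence will follow from (A2) and $N=TM^0$.

\smallskip\emph{Step 2: anticommutators.}
Let $t$ be a pure tensor with $h,k$ in positions $i,i+1$. Let $\iota'$ be the expansion in which the order of $|z_i|$ and $|z_{i+1}|$ is reversed. By (V1),
\[
C:=\la m',\big(\cdots\{\mathbf h(x_i),\mathbf k(x_{i+1})\}\cdots\big)^\natural m\ra=\iota F_t-\iota'F_t .
\]
So $C$ is quasi-invariant and is killed by $(z_i-z_{i+1})^2$.

Let $\mathcal M\subset\widehat\cE$ be the $\cD$-submodule of series killed by some power of $z_i-z_{i+1}$. Prescribe exponents for the $z_j$ with $j\ne i,i+1$, and let $\pi:\mathcal M\to\mathcal M$ retain only the terms with these exponents. Its image $Q$ is torsion over $\C[s_j]$ for these $j$.

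The image $Q$ is torsion-free over $\C[s_i]$. Indeed, a torsion element involves only finitely many exponents of $z_i$. Looking at one of largest real part shows that no power of $z_i-z_{i+1}$ kills such a series unless it is zero. The same holds for $s_{i+1}$. Lemma~\ref{sep}, applied to all such $\pi$, gives $(s_iz_i^\ell+s_{i+1}z_{i+1}^\ell)C=0$ for $\ell=\pm1$. The commutator of these two operators gives the case $\ell=0$.

By $(*)$, the operator series $A=\{\mathbf h(x),\mathbf k(x')\}$ on $N$ therefore satisfies
\[
(s+s')A=0,\qquad(z-z')^2A=0,\qquad(sz+s'z')A=0 .
\]
The first equation gives $A=\sum_\lambda A_\lambda(x-x')(z'/z)^\lambda$, with polynomials $A_\lambda$. The second says that $c_\lambda=A_{\lambda+1}-A_\lambda$ depends only on $\lambda$ modulo $\Z$. The third reads
\[
(\partial-\lambda)A_{\lambda+1}+(\lambda+1-\partial)A_\lambda=0,\qquad\text{that is,}\qquad A_\lambda=(\lambda-\partial)c_\lambda .
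\]
Define $P_\lambda$ by $\la P_\lambda(x)h,k\ra=c_\lambda(x)$. This gives the anticommutator formula in (A2).

The coefficients of $c_\lambda$ commute with any given mode. To see this, compute them from \eqref{Pinternal} with $\lambda$ so large in its class that all modes on the right anticommute with the given one.

\smallskip\emph{Step 3: normalization.}
Put $K=(z_i-z_{i+1})^2F_t/(z_iz_{i+1})$. By (V4), its restriction to $x_i=x_{i+1}$ is $\la h,k\ra F_{t^\circ}$, where $t^\circ$ is $t$ with $h,k$ omitted.

Fix a monomial in the other variables. The factor $z_i-z_{i+1}$ is absent from the denominator of $K$, so the coefficient of this monomial in $\iota K=\iota'K$ is a finite sum
\[
\sum_{\lambda,\mu}K_{\lambda,\mu}(x_i,x_{i+1})\,z_i^{-\lambda}z_{i+1}^{-\mu}.
\]
The corresponding coefficient of $C$ is this sum multiplied by
\[
(\iota-\iota')\frac{z_iz_{i+1}}{(z_i-z_{i+1})^2}=\sum_{r\in\Z}r\,(z_{i+1}/z_i)^r .
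\]
So the corresponding matrix coefficients of $A_\lambda$ and $c_\lambda$ are $\sum_rrK_{\lambda-r,r-\lambda}$ and $\sum_rK_{\lambda-r,r-\lambda}$. That of $\sum_\alpha c_\alpha(0)$ is therefore $\sum_\mu K_{\mu,-\mu}(0,0)$, which is the coefficient of our monomial in $\la h,k\ra\,\iota F_{t^\circ}$. By $(*)$, $\sum_\alpha c_\alpha(0)=\la h,k\ra$. This completes (A2).

\smallskip\emph{Step 4: periodicity.}
Let $t$ be invariant and let $t_1,t_2$ be arbitrary tensors. By (V1) and (V2), $H_{t_1\otimes t\otimes t_2}$ equals $\pm H_{t\otimes(t_1\otimes t_2)^\natural}$ with the variables permuted. Lemma~\ref{fact}(1) and $(*)$ now give (A3).
\end{proof}

\section{Classification of admissible modules}\label{s:class}

Let $g\in G$ be semisimple, and let $\Pi_\lambda:\h\to\h_\lambda$ be its spectral projections. Let
\[
\nu\in\zz_g\otimes\zz_g^*\subset\End(\h)\otimes\C[\zz_g]
\]
be the tautological element. Let $\mathcal C_g$ be the superalgebra generated over the central subalgebra $\C[\zz_g]$ by odd elements $h[\lambda]$, for $\lambda\in\C$ and linear in $h\in\h_\lambda$, with relations
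\begin{equation}\label{cliff}
\{h[\lambda],k[\mu]\}=\delta_{\lambda+\mu,0}\la(\lambda+\nu)h,k\ra .
\end{equation}
The elements $h[0]$, together with $\zz_g^*$, satisfy the relations of $\uu_g$.

Let $\cR_g^+$ be the category of $\Z_2$-graded rational $Z_g$-modules $E$, of any dimension, with a compatible action of $\uu_g$ such that $\nu$ is nilpotent on $\h\otimes E$. For such an $E$, let the $h[\lambda]$ with $\lambda\succ0$ act as zero and induce to $\mathcal C_g$. This gives a $Z_g$-equivariant $\mathcal C_g$-module $\cF_g(E)=\cF_g\otimes E$. Let $T$ act on it by
\begin{equation}\label{Tact}
h_\lambda(x)=(e^{-x\nu}\Pi_\lambda h)[\lambda].
\end{equation}
Then (A1) and (A2) hold, with $P_\alpha(x)=\Pi_\alpha e^{-x\nu}$. Adding $2\pi\ii$ to $x$ in $\mathbf h(x)$ replaces $h$ by $ge^{-2\pi\ii\nu}h$. This matrix fixes all invariant tensors, so (A3) holds as well.

Consequently
\[
N(g,E)=\Ind_{Z_g}^G\cF_g(E),\qquad(af)(\gamma)=(\gamma^{-1}a)f(\gamma)\quad(a\in T),
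\]
is an admissible module, and $N(g,E)^G=\cF_g(E)^{Z_g}$ as $T^G$-modules.

\begin{proposition}\label{class}
The functors $E\mapsto N(g,E)$ give an equivalence from $\bigoplus_g\cR_g^+$ to the category of admissible modules.
\end{proposition}

\begin{proof}
Let $N$ be admissible. Extend the modes $B$-linearly to $\h\otimes B$, and put
\[
\Gamma=\sum_\alpha e^{-2\pi\ii\alpha}P_\alpha(2\pi\ii)\in\End(\h)\otimes B .
\]

\emph{Step 1: $\Gamma$ is the monodromy.}
Let $t$ be invariant. Given classes $\alpha_1,\dots,\alpha_n$, choose distinct nonzero $\lambda_i\in\alpha_i$. Take the coefficient of $z^{-\lambda}$ in (A3), take supercommutators with $(k^1)^\dagger_{\lambda_1},\dots,(k^n)^\dagger_{\lambda_n}$ in turn, and set $x=0$. Since the $k^i$ are arbitrary, \eqref{dagger} gives
\[
\Big(\bigotimes_iP_{\alpha_i}(0)\Big)t=\Big(\bigotimes_ie^{-2\pi\ii\alpha_i}P_{\alpha_i}(2\pi\ii)\Big)t .
\]
Summing over the classes, we obtain $\Gamma^{\otimes n}t=t$. The case $t=\sum u_a\otimes u^a$ shows that $\Gamma$ is symplectic.

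For this last $t$, perform the same operation in the first variable only, with $\lambda_2=\mu$ arbitrary and $\lambda_1\ne0,\mu$. We get
\[
\sum_a\la u_a,k\ra(u^a)_\mu(x)=e^{-2\pi\ii\mu}\sum_a\la\Gamma u_a,k\ra(u^a)_\mu(x+2\pi\ii).
\]
With $k=\Gamma h$ this becomes
\begin{equation}\label{mono}
(\Gamma h)_\mu(x)=e^{-2\pi\ii\mu}h_\mu(x+2\pi\ii).
\end{equation}

\emph{Step 2: Jordan decomposition.}
By \eqref{dagger} and \eqref{mono}, $P_\alpha(x)\Gamma=e^{-2\pi\ii\alpha}P_\alpha(x+2\pi\ii)$. Hence $P_\alpha(x)(\Gamma-e^{-2\pi\ii\alpha})^j=0$ for large $j$. Put $\chi(\tau)=\prod_\alpha(\tau-e^{-2\pi\ii\alpha})$, the product being over the classes in (A1). Since $\sum P_\alpha(0)=1$, a power of $\chi(\Gamma)$ vanishes.

So the algebra $\C[\Gamma]$ is finite-dimensional. In it we have spectral idempotents $\Pi_\alpha$ and a Jordan decomposition
\[
\Gamma=\sigma e^{-2\pi\ii\nu},\qquad\sigma=\sum_\alpha e^{-2\pi\ii\alpha}\Pi_\alpha,\qquad\nu\text{ nilpotent}.
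\]
(In Step 4, $\Pi_\alpha$ and $\nu$ will specialize to the matrices of the same names above.) By \eqref{mono}, the map $h\mapsto h_\mu(x)$ intertwines $\Gamma$ with the operator $e^{-2\pi\ii\mu}e^{2\pi\ii\partial_x}$ on polynomials of bounded degree. It therefore intertwines their Jordan components, which gives
\begin{equation}\label{form}
h_\mu(x)=(e^{-x\nu}\Pi_\mu h)_\mu(0).
\end{equation}
By \eqref{dagger}, $P_\alpha(x)=P_\alpha(0)\Pi_\alpha e^{-x\nu}$. Multiplying $\sum_\beta P_\beta(0)=1$ on the right by $\Pi_\alpha$ now gives $P_\alpha(0)=\Pi_\alpha$. Thus
\begin{equation}\label{Pform}
P_\alpha(x)=\Pi_\alpha e^{-x\nu}.
\end{equation}
An invariant tensor is fixed by $\Gamma^{\otimes n}$, and hence by both of its Jordan components. By (G2), $\sigma\in G(B)$ and $\nu\in\g\otimes B$.

\smallskip\emph{Step 3: passing to a fibre.}
Let $X\subset G$ be the closed subscheme defined by $\chi(g)=0$. Its points are semisimple. We use Richardson's tangent space argument \cite{Ri}. At a point $g$ of $X$ we have $\g=\zz_g\oplus(\operatorname{Ad}g^{-1}-1)\g$, and the second summand is the tangent space of the conjugacy class. If $\xi\in\zz_g$ and $\epsilon^2=0$, then
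\[
\chi\big(g(1+\epsilon\xi)\big)=\epsilon\,\chi'(g)g\,\xi,
\]
which vanishes only for $\xi=0$. So $X$ and the class have the same tangent space. Hence $X$ is smooth, and it is a finite disjoint union of open and closed conjugacy classes $G/Z_g$.

The point $\sigma\in X(B)$ gives a homomorphism $\C[X]\to B$. It is $G$-equivariant, because \eqref{Pinternal} gives $\gamma\la P_\alpha h,k\ra\gamma^{-1}=\la P_\alpha\gamma h,\gamma k\ra$. Let $L_g$ be the fibre of the $\C[X]$-module $N$ at the chosen representative $g$ of a class in $X$. By (G3),
\[
N\cong\bigoplus_g\Ind_{Z_g}^GL_g .
\]
Since $B$ commutes with $T$, each $L_g$ is a $T$-module. The formula in (G3) shows that the isomorphism is $T$-linear.

\smallskip\emph{Step 4: the fibre is a Fock module.}
On $L_g$ we have $\sigma=g$. The matrix $\nu$ commutes with $g$, so it lies in $\zz_g\otimes\End L_g$. Its entries commute, so it defines an action of $\C[\zz_g]$. Put $h[\lambda]=h_\lambda(0)$ for $h\in\h_\lambda$. By (A2) and \eqref{Pform}, this makes $L_g$ a $Z_g$-equivariant $\mathcal C_g$-module. By \eqref{form}, $T$ acts on it by \eqref{Tact}.

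For $\lambda\succ0$ the matrix $\lambda+\nu$ is invertible. Replace $h[\lambda]$ by $((\lambda+\nu)^{-1}h)[\lambda]$ for these $\lambda$. In dual bases, the positive and negative modes become operators $a_i$ and $b_i$ with
\[
\{a_i,b_j\}=\delta_{ij},\qquad\{a_i,a_j\}=\{b_i,b_j\}=0 .
\]
They anticommute with the zero modes. By (A1), each vector is killed by almost all $a_i$. Decomposing $L_g$ under the commuting idempotents $b_ia_i$ gives
\[
L_g=\cF_g(E_g),\qquad E_g=\bigcap_i\ker a_i\in\cR_g^+ .
\]

Thus $N\cong\bigoplus_gN(g,E_g)$. The construction is functorial in $N$, by \eqref{Pinternal}. On $N(g,E)$ the matrix $\sigma$ is the function $\gamma\mapsto\gamma g\gamma^{-1}$, the fibre at $g$ is $\cF_g(E)$, and the construction returns $E$. So $N\mapsto(E_g)_g$ is a quasi-inverse.
\end{proof}

\begin{lemma}\label{simple}
The simple objects of $\cR_g^+$ are the irreducible $Z_g$-modules, of either parity, with $\uu_g$ acting as zero. The objects of finite length are those of $\cR_g$.
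\end{lemma}

\begin{proof}
Let $E$ be simple. It is generated over $\uu_g$ by a finite-dimensional $Z_g$-submodule, so it is finitely generated over $\C[\zz_g]$. Its support is a nonempty closed $Z_g$-stable set of nilpotent elements of $\zz_g$. Since $Z_g$ is reductive, the Jacobson--Morozov theorem shows that the support contains $0$.

By Nakayama's lemma $\zz_g^*E\ne E$, and so $\zz_g^*E=0$. Now $\uu_g$ acts through the exterior algebra of $\h^g$. Therefore $\h^gE\ne E$, and so $\h^gE=0$. Both statements follow.
\end{proof}

\section{Proof of the theorem}\label{s:end}

It remains to show that $U$ acts on $\cF_g(E)$. This is the usual construction of twisted vertex operators \cite[Chapter 9]{FLM}, in the logarithmic form of \cite{B,BS}. We give the proof because our $\nu$ has operator entries.

\begin{proposition}\label{constr}
For $E\in\cR_g$, the space $L=\cF_g(E)$ has a $U$-module structure commuting with $Z_g$. Its weights are as in Theorem~\ref{main}. The $T^G$-action assigned to it by Lemma~\ref{modes} is the restriction of \eqref{Tact}.
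\end{proposition}

\begin{proof}
Normally order products by putting negative modes on the left and positive modes on the right, and by antisymmetrizing the zero modes. Put $\mathsf a=\sum_{0\preceq\alpha\prec1}\alpha\Pi_\alpha$ and $\xi=x-x'$. By \eqref{cliff}, the contraction of $\mathbf h(x)\mathbf k(x')$ is the expansion in $|z|>|z'|$ of
\begin{equation}\label{prop}
-\partial_\xi\frac{\la e^{-\xi(\mathsf a+\nu)}h,k\ra}{1-e^{-\xi}}-\frac12\la\nu e^{-\xi\nu}\Pi_0h,k\ra .
\end{equation}
This function has central coefficients and changes sign when $(h,x)$ and $(k,x')$ are exchanged. Its singular part at $\xi=0$ is $\la h,k\ra\xi^{-2}$, the same as that of $\la h,k\ra zz'/(z-z')^2$. So the fields $h_L(z)=z^{-1}\mathbf h(\log z)$ have contraction
\[
\frac{\la h,k\ra}{(z-z')^2}+r^{h,k}(z,z'),
\]
where $r^{h,k}(z,z')=-r^{k,h}(z',z)$ is regular at $\xi=0$.

Define $Y_L$ on $V$ by
\[
Y_L\big({:}h^1(y_1)\cdots h^n(y_n){:}\,\one,\,w\big)=\sum\pm\prod_{\text{pairs }i<j}r^{h^i,h^j}(w+y_i,w+y_j)\ {:}\!\!\prod_{l\text{ unpaired}}\!\!h^l_L(w+y_l){:}\,.
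\]
The sum is over the partial pairings of $\{1,\dots,n\}$, with the signs of Wick's theorem. The right side is a power series in $y$ that is antisymmetric in the pairs $(h^i,y_i)$. So it defines a linear map on the exterior algebra $V$, with $Y_L(\one,w)=1$. Wick's theorem in $V$ and in $L$ gives
\begin{equation}\label{YL}
Y_L(v_t(y),w)=\Phi_t(w+y),\qquad\text{where }\Phi_t(z)=\Delta(z)\,h^1_L(z_1)\cdots h^n_L(z_n).
\end{equation}
It also shows that the matrix coefficients of $\Phi_t$ are exponential polynomials. On any given vector, the exponents of $\Phi_t$ have real parts bounded below.

Now let $t,t'$ be invariant, of degrees $n,n'$. By (A3), the series \eqref{YL} contains only integral powers of $w$ and no logarithms. It commutes with $Z_g$. By locality,
\[
\Xi(z,z')\Phi_t(z)\Phi_{t'}(z')=\Phi_{t\otimes t'}(z,z')=(-1)^{nn'}\Xi(z,z')\Phi_{t'}(z')\Phi_t(z).
\]
Combine this with (V3) and \eqref{YL}. The product of $Y_L(v_t(y),w)$ and $Y_L(v_{t'}(y'),w')$, the signed product in the other order, and the iterate are then the three usual expansions of
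\[
\Phi_{t\otimes t'}(w+y,w'+y')\big/\,\Xi(w+y,w'+y').
\]
Each matrix coefficient of each monomial in $y,y'$ is a rational function of $w,w'$, with poles only at $w=0$, $w'=0$ and $w=w'$. By (V2), this is rationality, commutativity and associativity for $U$. These imply the Jacobi identity \cite{FHL}.

The operator $L_0$ preserves the finite-dimensional graded pieces of $L$. To find its eigenvalues we may pass to the composition factors of $E$, on which $\uu_g$ acts as zero. There \eqref{prop} gives $r^{h,k}(w,w)=-\frac12\la\mathsf a(\mathsf a-1)h,k\ra w^{-2}$. So $L_0$ is the degree operator plus $\frac14\operatorname{tr}\mathsf a(\mathsf a-1)=\kappa_g$. In particular $L$ is a module in our sense.

Finally, \eqref{YL} gives $H_t^{m',m}=\la m',\Phi_t(z)m\ra$ for invariant $t$. By Wick's theorem, $\la m',\mathbf t(x)m\ra$ lies in the image of $\iota$. It therefore equals $\iota F_t^{m',m}$.
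\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{constr}, $M(g,E)=\cF_g(E)^{Z_g}$ is a $U$-module with the stated weights, and its associated $T^G$-module is $N(g,E)^G$. By Lemma~\ref{modes}, Lemma~\ref{gen} and Proposition~\ref{class}, the functor on $\bigoplus_g\cR_g$ is fully faithful and preserves lattices of subobjects. In particular $M(g,E)$ has finite length.

Conversely, let $M\in\Mod(U)$. By Proposition~\ref{lift}, $M\cong N^G$ with $N$ admissible. By Lemmas~\ref{modes} and~\ref{gen}, $N$ has finite length. By Proposition~\ref{class} and Lemma~\ref{simple}, $N$ is a finite direct sum of modules $N(g,E_g)$ with $E_g\in\cR_g$. So $M\cong\bigoplus_gM(g,E_g)$ as $T^G$-modules. By Lemma~\ref{modes}, this is an isomorphism of $U$-modules.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The element $-1\in Z_g$ acts as the parity operator on both $\cF_g$ and $\uu_g$. Hence the purely even modules correspond to those $E$ on which $-1$ acts as the parity operator. Part 1 now follows from Lemma~\ref{simple}.

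An extension of $\rho$ by $\rho'$ in $\cR_g$ splits over $Z_g$. It is therefore classified by a $Z_g$-map $(\uu_g/[\uu_g,\uu_g])\otimes\rho\to\rho'$. The subspace $\h^g$ is nondegenerate and $\zz_g$-stable, so the annihilator of $[\uu_g,\uu_g]$ in $\zz_g$ is $\mathfrak k_g$. Thus $\uu_g/[\uu_g,\uu_g]=\h^g\oplus\mathfrak k_g^*$, which proves part 2.

An infinite reductive group contains a nontrivial torus, and so has infinitely many semisimple classes. Part 3 therefore follows from part 1.
\end{proof}

\subsection*{Examples}

\begin{enumerate}
\item For finite $G$ we have $\zz_g=0$, and $\cR_g$ consists of the finite-dimensional modules over $\Lambda(\h^g)\rtimes Z_g$. For $G=\{\pm1\}$ we recover Abe's four modules, of lowest weights $0$, $1$, $-d/8$ and $(4-d)/8$.
\item For $d=1$ and $G=GL_1$, the algebra $U$ is the singlet algebra. Here $\zz_1\ltimes\uu_1=\mathfrak{gl}(1|1)$. For $g\ne1$, an object of $\cR_g$ is a finite-dimensional $GL_1$-module with a nilpotent endomorphism.
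\item For $G=Sp(2d,\C)$, the algebra $U$ is the $\mathcal W(2,4,\dots,2d)$-algebra of \cite{CL}. The extension groups are $\Hom_G(\h\otimes\rho,\rho')$ for $g=1$, and $\Hom_G(\g\otimes\rho,\rho')$ for $g=-1$. So $M(1,\rho)$ never has a nonsplit self-extension, while $M(-1,\rho)$ has one exactly when $\rho$ is nontrivial.
\end{enumerate}

\begin{thebibliography}{CDGG}\small

\bibitem[Ab]{Ab} T. Abe, A $\Z_2$-orbifold model of the symplectic fermionic vertex operator superalgebra, Math. Z. 255 (2007).

\bibitem[Ad]{Ad} D. Adamovi\'c, Classification of irreducible modules of certain subalgebras of free boson vertex algebra, J. Algebra 270 (2003).

\bibitem[A\v C]{AC} D. Adamovi\'c and A. \v Ceperi\'c, On Zhu's algebra and $C_2$-algebra for symplectic fermion vertex algebra $SF(d)^+$, arXiv:2005.13842.

\bibitem[ALM]{ALM} D. Adamovi\'c, X. Lin and A. Milas, ADE subalgebras of the triplet vertex algebra $\mathcal W(p)$: $D_m$-series, arXiv:1304.5711.

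\bibitem[B]{B} B. Bakalov, Twisted logarithmic modules of vertex algebras, arXiv:1504.06381.

\bibitem[BS]{BS} B. Bakalov and M. Sullivan, Twisted logarithmic modules of free field algebras, arXiv:1604.00375.

\bibitem[CDGG]{CDGG} T. Creutzig, T. Dimofte, N. Garner and N. Geer, A QFT for non-semisimple TQFT, arXiv:2112.01559.

\bibitem[CL]{CL} T. Creutzig and A. Linshaw, Orbifolds of symplectic fermion algebras, arXiv:1404.2686.

\bibitem[CMY]{CMY} T. Creutzig, R. McRae and J. Yang, Ribbon tensor structure on the full representation categories of the singlet vertex algebras, arXiv:2202.05496.

\bibitem[De]{De} P. Deligne, Hodge cycles on abelian varieties, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, Int. Math. Res. Not. (1996).

\bibitem[FL]{FL} B. Feigin and S. Lentner, Vertex algebras with big centre and a Kazhdan--Lusztig correspondence, arXiv:2210.13337.

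\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[KR1]{KR1} V. Kac and A. Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, Comm. Math. Phys. 157 (1993).

\bibitem[KR2]{KR2} V. Kac and A. Radul, Representation theory of the vertex algebra $W_{1+\infty}$, Transform. Groups 1 (1996).

\bibitem[KWY]{KWY} V. Kac, W. Wang and C. Yan, Quasifinite representations of classical Lie subalgebras of $W_{1+\infty}$, arXiv:math/9801136.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[Mc1]{Mc1} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, arXiv:1910.13226.

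\bibitem[Mc2]{Mc2} R. McRae, Deligne tensor products of categories of modules for vertex operator algebras, arXiv:2304.14023.

\bibitem[Mi]{Mi} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015).

\bibitem[Ri]{Ri} R. W. Richardson, Conjugacy classes in Lie algebras and algebraic groups, Ann. of Math. 86 (1967).

\bibitem[Rie]{Rie} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[W]{W} W. Wang, Classification of irreducible modules of $\mathcal W_3$ algebra with $c=-2$, Comm. Math. Phys. 195 (1998).

\end{thebibliography}
\end{document}
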